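\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\fl}[1]{\lfloor\frac{#1}{2}\rfloor}
\newcommand{\iv}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title{The maximum number of faces of Minkowski sums of polytopes\\
with prescribed dimensions and face numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every $k$, the maximum number of $k$-faces of the Minkowski sum of two polytopes in $\E^d$ with given dimensions and numbers of vertices. For simplicial summands we also determine the maximum when their whole $f$-vectors are given. Unlike in the full-dimensional case, there may be no pair that maximizes all face numbers at once.

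For any number of summands, each a simplicial $d$-polytope or a simplex, we give a closed formula for the maximum in terms of their $f$-vectors. This refines the upper bound theorem of Adiprasito and Sanyal. When both the number and the dimensions of the summands are unrestricted, computing the maximum is NP-hard. We also find the order of magnitude of the maximum in terms of the numbers of facets of the summands.

\bigskip\noindent
\textit{Key words:} Minkowski sum, convex polytopes, upper bound theorem, $g$-vector, Gale duality

\medskip\noindent
\textit{2020 MSC:} 52B05, 52B11, 52B35, 13F55
\end{abstract}

\section{Introduction}

The Minkowski sum of convex polytopes $P_1,\dots,P_r$ in $\E^d$ is the polytope
$P_1\oplus\dots\oplus P_r=\{p_1+\dots+p_r\mid p_i\in P_i\}$.
Its number of faces governs the cost of algorithms in motion planning and computer algebra, and it is used to count the linear regions of maxout networks \cite{GS,MRZ}.

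Gritzmann and Sturmfels \cite{GS} bounded this number in terms of the non-parallel edges of the summands. Tight bounds in terms of their vertices were found by Fukuda and Weibel \cite{FW} for two $3$-polytopes and for faces of low dimension, and by Weibel \cite{We} for the vertices of the sum. Karavelas and Tzanaki \cite{KT} obtained the exact maximum of every face number for two $d$-polytopes. Three summands were treated in \cite{KKT}. Adiprasito and Sanyal \cite{AS} then solved the problem for any number of summands with any numbers of vertices. Their bound is not in closed form. A geometric proof for $r<d$ full-dimensional summands is in \cite{KT2}, and an explicit formula for the vertices of the sum is in \cite{MRZ}. In terms of the facets of the summands, tight bounds are known for $d\le3$ \cite{FHW}; higher dimensions are posed as a problem in \cite{KT}.

The bounds of \cite{KT,AS} depend only on $d$ and the numbers of vertices. They can be far from the truth when a summand has dimension less than $d$, or is not neighborly. For two $3$-polytopes in $\E^5$ with $n$ vertices each, they allow on the order of $n^3$ faces, while the sum has only $O(n^2)$.

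In this paper we find the exact maximum with the dimensions and the face numbers of the summands taken into account. Consider first simplicial polytopes $P_1,P_2$ of dimensions $d_1,d_2$, with a $d$-dimensional sum. If $d=d_1+d_2$ the sum is a product, so we assume
\begin{equation}\label{eq:range}
d\ge2,\qquad 1\le d_1\le d_2\le d<d_1+d_2 .
\end{equation}
Let $h(P)$ be the $h$-polynomial of $P$, let $[t^l]p$ be the coefficient of $t^l$ in $p$, and write $\iv uv=t^u+\dots+t^v$. Put
\[
\begin{gathered}
c=d_1+d_2-d,\qquad e_i=d_i-c,\qquad J=\max\{0,\fl{d+1}-d_1\},\\
b_i=h(P_i)-t^{d_i},\qquad \eta_i=h(P_i)-\iv0{d_i},\qquad
G=\sum_aG_at^a=\frac{h(P_2)}{(1-t)^{c-1}} .
\end{gathered}
\]
Let $\Sym(p)$ be the polynomial $q$ with $t^{d+1}q(1/t)=q(t)$ that agrees with $p$ in degrees at most $\frac{d+1}2$. Define
\begin{align*}
H(p_1,p_2)&=\Sym\bigl(b_1G+t^{d_1}p_2+U\bigr)-U,\qquad\text{where } U=t(b_1p_2+b_2p_1),\\
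\Phi_k&=\sum_{l=0}^{d+1}\binom{d+1-l}{d-1-k}[t^l]H\bigl(\iv0{e_1},\iv0{e_2}\bigr)-f_{k+1}(P_1)-f_{k+1}(P_2),\\
\gamma_{a,k}&=\sum_{l=d_1+a}^{d+1-d_1-a}\binom l{d-1-k}-\sum_{l=0}^{d_1}\binom{a+l}{d-1-k}[t^l]\eta_1 ,
\end{align*}
where $f_{d_i}(P_i)=1$. Our first result is that, for $0\le k\le d-1$,
\begin{equation}\label{eq:main}
f_k(P_1\oplus P_2)\le\Phi_k+\sum_{a=1}^JG_a\max\{\gamma_{a,k},0\},
\end{equation}
and that this bound is attained for every $k$ and every pair of $f$-vectors of simplicial polytopes (Theorems \ref{thm:ub2} and \ref{thm:lb2}).

Inserting the $f$-vectors of cyclic polytopes gives the exact maximum over all polytopes, simplicial or not, of dimensions $d_1,d_2$ with $n_1,n_2$ vertices. The theorem of \cite{KT} is the case $d_1=d_2=d$. As another example, the maximum number of facets for two $3$-polytopes in $\E^4$ is $2(n_1-1)(n_2-1)+2$. The sign of $\gamma_{a,k}$ can depend on $k$, and then different face numbers need different extremal pairs.

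Our second result concerns any number of summands, each of which is a simplicial $d$-polytope or a simplex of any positive dimension. We give a closed formula for the maximum of $f_k$ in terms of their $f$-vectors (Theorems \ref{thm:ubr} and \ref{thm:lbr}). The maximum found in \cite{AS} is the special case of cyclic polytopes and simplices. There is an obstacle to a common generalization of the two results: for $r$ polygons in $\E^{2r-1}$ the maximum encodes the \textsc{Partition} problem (Theorem \ref{thm:polygons}). Finally, we answer the question on facets from \cite{KT} up to constant factors (Theorem \ref{thm:facets}).

For the upper bounds we use the Cayley polytope and the auxiliary simplicial polytope of \cite{KT}. As in \cite{AS}, we bound $h$-vectors by means of face rings. For two summands, the new ingredient is the projection of each summand along the other. For many summands, we bound the mixed part of each subsum separately; this part resembles Stanley's local $h$-vector \cite[III.10]{St}.

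For the lower bounds we show that the polytopes of Billera and Lee \cite{BL} have projective images whose normal fans approach that of any given simplex in a controlled way. This reduces each construction to one for simplices. For two summands we obtain the simplices from a lexicographic Gale diagram, in the spirit of Gale sewing \cite{Pa}. For many summands we use short arcs of curves, as in \cite{MPP}.

Section \ref{sec:prelim} collects the facts that we quote. Section \ref{sec:towers} introduces towers and carries out the reduction to simplices. We prove the upper bounds in Section \ref{sec:ub} and their tightness in Section \ref{sec:lb}. Section \ref{sec:more} deals with polygons and with facets, and Section \ref{sec:concl} lists what remains open.

\section{Definitions and preliminaries}\label{sec:prelim}

Write $[r]=\{1,\dots,r\}$ and $d_i=\dim P_i$. For $S\subseteq[r]$ put $P_S=\bigoplus_{i\in S}P_i$ and $d_S=\sum_{i\in S}d_i$; the empty sum is a point. Let $P^\xi$ be the face of $P$ on which the linear functional $\xi$ is minimal.

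Non-empty faces $F_i$ of $P_i$, $i\in S$, are \emph{compatible} if $F_i=P_i^\xi$ for a common $\xi\ne0$. Compatible tuples correspond bijectively to the faces of $P_S$ of dimensions $0,\dots,d-1$. Faces are \emph{independent} if their direction spaces form a direct sum. The sum of independent faces is their product. Hence non-empty subfaces of compatible independent faces are compatible. Compatible independent simplices also remain so under small perturbations of the vertices.

A family is \emph{generic} if every compatible tuple is independent. Its subfamilies are then generic, and $\dim P_S=\min\{d,d_S\}$. Every polytope sufficiently close to $P$ in the Hausdorff metric has at least $f_k(P)$ faces of dimension $k$ \cite[Section 5.3]{Gr}. We can make each summand simplicial by moving its vertices within its affine hull, and then make the family generic by applying general linear maps close to the identity. This preserves dimensions, numbers of vertices, and the $f$-vectors of simplicial summands. It therefore suffices to prove upper bounds for generic families of simplicial polytopes.

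We identify a simplex with its vertex set. For a simplicial $\delta$-polytope $P$, with boundary complex $\partial P\ni\emptyset$, the $h$-polynomial and the $g$-vector are given by
\[
h(P)=h(\partial P)=\sum_{F\in\partial P}t^{|F|}(1-t)^{\delta-|F|}=\sum_{0\le a\le\delta/2}g_a(P)\iv a{\delta-a}.
\]
A point has $h=1$. If $P$ has $n$ vertices, then $0\le g_a(P)\le\binom{n-\delta-2+a}a$. The upper bound is attained when every set of $a$ vertices is a face, and so for all $a$ by the cyclic polytope $C_\delta(n)$ \cite{Mc,St}.

We use the following facts on the face ring $\R[\partial P]$ \cite[Chapters II and III]{St}. It is Cohen--Macaulay, and its quotient by $\delta$ general linear forms has Hilbert series $h(P)$. The degree $\delta$ part of this quotient is spanned by the monomial of any one facet. The quotient by $\delta+1$ general linear forms has Hilbert series $\sum_ag_a(P)t^a$.

For a simplicial $m$-ball $B$ put $h(B)=\sum_{F\in B}t^{|F|}(1-t)^{m+1-|F|}$. The same sum over the interior faces equals $t^{m+1}h(B)(1/t)$ \cite[II.7]{St}. Consequently
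\begin{equation}\label{eq:ball}
g_a(\partial B)=[t^a]h(B)-[t^{m+1-a}]h(B),\qquad a\le m/2 .
\end{equation}

\section{Towers}\label{sec:towers}

\begin{definition}
A \emph{tower} of a simplicial $\delta$-polytope $P$ is an ordered facet $\{v_1,\dots,v_\delta\}$ such that, for $0\le m\le\delta$, the link $\Delta_m$ of $\{v_{m+1},\dots,v_\delta\}$ in $\partial P$ satisfies $g_a(\Delta_m)=g_a(P)$ for all $a\le m/2$.
\end{definition}

The first $\delta$ vertices of $C_\delta(n)$, in reverse order, form a tower, since $\Delta_m=\partial C_m(n-\delta+m)$ for $m\ge2$.

\begin{lemma}\label{lem:BL}
The $f$-vector of any simplicial polytope is also that of a simplicial polytope with a tower.
\end{lemma}

\begin{proof}
Let $g$ be the $g$-vector, $\delta\ge2$ the dimension, and $n=g_1+\delta+1$. Billera and Lee \cite{BL} realize $g$ by a polytope whose boundary complex is the boundary of the following $\delta$-ball $B$; we number its vertices as in \cite[Section 2]{Mu}. The ball has $g_a$ facets of the form
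\[
\bigcup_{l=1}^a\{i_l+2l-2,\ i_l+2l-1\}\ \cup\ \{n-\delta+2a,\dots,n\},\qquad 1\le i_1\le\dots\le i_a\le g_1,
\]
for each $a\le\delta/2$. It has a shelling in which the restriction of such a facet consists of one element from each of the $a$ pairs.

Put $v_m=n-\delta+m$. The displayed facet contains $v_{2a},\dots,v_\delta$ but not $v_{2a-1}$. So it contains $W=\{v_{m+1},\dots,v_\delta\}$ exactly when $2a\le m+1$, and then its restriction avoids $W$. The link of $W$ in $B$ is therefore a shellable $m$-ball with $h$-polynomial $\sum_{2a\le m+1}g_at^a$. Its boundary is $\Delta_m$, and \eqref{eq:ball} gives the claim.
\end{proof}

Fix a tower of $P$. For $F\in\partial P$, let $\nu(F)$ be the least $m$ with $F\cup\{v_{m+1},\dots,v_\delta\}\in\partial P$. The \emph{type} of $F$ is
\[
T(F)=\{\nu(F)\}\cup\{m>\nu(F)\mid v_m\notin F\}\subseteq\{0,\dots,\delta\}.
\]
We also set $T(P)=\emptyset$. Only the tower has type $\{0\}$, and only the empty face has type $\{0,\dots,\delta\}$. For a facet $\sigma$ other than the tower, $\nu(\sigma)$ is the largest $m$ with $v_m\notin\sigma$. Every face is the intersection of the facets containing it. Applying this to the faces $F\cup\{v_{m+1},\dots,v_\delta\}$, we get
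\begin{equation}\label{eq:type}
T(F)=\{\nu(\sigma)\mid\sigma\text{ is a facet containing }F\}.
\end{equation}

\begin{lemma}\label{lem:types}
For every non-empty $T\subseteq\{0,\dots,\delta\}$,
\[
\sum_{T(F)=T}y^{\delta-|F|}=y^{|T|-1}\sum_{2a\le\min T}g_a(P)(1+y)^a .
\]
In particular, a face $F$ of type $T$ has $|F|\ge\delta+1-|T|-\fl{\min T}$.
\end{lemma}

\begin{proof}
Let $\nu=\min T$. The faces of type $T$ are the sets $F'\cup\{v_m\mid m>\nu,\ m\notin T\}$, where $F'\in\Delta_\nu$ lies outside the closed star of $v_\nu$. (For $\nu=0$ read $F'=\emptyset$; the claim is then clear.) That star is a cone over $\Delta_{\nu-1}$, so
\[
\sum_{F'}t^{|F'|}(1-t)^{\nu-|F'|}=h(\Delta_\nu)-h(\Delta_{\nu-1})=\sum_{2a\le\nu}g_a(P)t^{\nu-a}.
\]
Divide by $t^\nu$, put $y=(1-t)/t$, and use $\delta-|F|=\nu-|F'|+|T|-1$.
\end{proof}

If the vertices of a simplex $\Sigma$ are labelled $0,\dots,\delta$, we write $\Sigma[T]$ for the face spanned by the vertices whose labels are \emph{not} in $T$.

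\begin{lemma}\label{lem:transfer}
Let $\Sigma_1,\dots,\Sigma_r$ be a generic family of labelled simplices in $\E^d$. Let $P_i$ be a simplicial polytope with a tower, with $\dim P_i=\dim\Sigma_i$. Then the $P_i$ have projective images in $\E^d$ that form a generic family with the following property: for every $S\subseteq[r]$, non-empty faces $(F_i)_{i\in S}$ are compatible if and only if the faces $(\Sigma_i[T(F_i)])_{i\in S}$ are.
\end{lemma}

\begin{proof}
Consider one pair $P,\Sigma$. Let $L$ be the direction space of $\Sigma$. Let $u_m\in L^*$ be the inner normal of the facet $\Sigma[\{m\}]$, scaled so that $\sum_mu_m=0$. Choose a vertex $v_0$ of $P$ outside the tower. On the space $\mathcal A$ of affine functions on $P$, define the surjection
\[
\pi_K:\mathcal A\to L^*,\qquad \pi_K(\lambda)=\sum_{m=0}^\delta K^m\lambda(v_m)u_m .
\]
Its kernel is spanned by the function $\lambda^K$ with $\lambda^K(v_m)=K^{-m}$. As $K\to\infty$, this function tends to one that defines the tower facet. Hence $\lambda^K>0$ on $P$ for large $K$.

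Send the hyperplane $\lambda^K=0$ to infinity. The space of linear functionals on the image of $P$ is $\mathcal A/\R\lambda^K$, which $\pi_K$ identifies with $L^*$. We obtain a projective image of $P$ in $L$ with inner facet normals $\pi_K(\lambda_\sigma)$, where $\lambda_\sigma\ge0$ defines the facet $\sigma$. Suitable positive multiples $n^K_\sigma$ of these normals converge to $u_{\nu(\sigma)}$.

Do this for every $i$. For a tuple $(F_i)_{i\in S}$ consider the linear map
\[
\psi^K\bigl(\xi,(a_\sigma)\bigr)=\Bigl(\xi|_{L_i}-\sum_{\sigma\supseteq F_i}a_\sigma n_\sigma^K\Bigr)_{i\in S}\in\bigoplus_{i\in S}L_i^* .
\]
The tuple is independent exactly when $\psi^K$ is onto. It is compatible exactly when the kernel contains a vector with $\xi\ne0$ and all $a_\sigma>0$. By \eqref{eq:type}, the limit $\psi^\infty$ plays the same role for the tuple $(\Sigma_i[T(F_i)])$.

If the latter tuple is compatible, then $\psi^\infty$ is onto by genericity. Surjectivity and the existence of such a kernel vector then persist for large $K$.

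Conversely, suppose that $(F_i)$ is compatible for arbitrarily large $K$. A limit of unit kernel vectors is a non-zero kernel vector of $\psi^\infty$ with all $a_\sigma\ge0$. It has $\xi\neq0$, because the normals indexed by $T(F_i)$ are linearly independent. Thus $\Sigma_i[T(F_i)]\subseteq\Sigma_i^\xi$ for all $i\in S$, and these faces are compatible.

There are finitely many tuples, so one large $K$ serves for all of them.
\end{proof}

Lemmas \ref{lem:types} and \ref{lem:transfer} together give:

\begin{corollary}\label{cor:mono}
For fixed $\Sigma_1,\dots,\Sigma_r$, each face number of the sum constructed in Lemma \ref{lem:transfer} is a polynomial with non-negative coefficients in the numbers $g_a(P_i)$.
\end{corollary}

\section{Upper bounds}\label{sec:ub}

\subsection{Two summands}

Let $P_1,P_2$ be a generic pair of simplicial polytopes satisfying \eqref{eq:range}. The \emph{shadow} $\bar P_2$ is the projection of $P_2$ along the direction space of $P_1$. Its non-empty proper faces are the images of the faces of $P_2$ that are compatible with $P_1$ itself. By genericity, $\bar P_2$ is a simplicial $e_2$-polytope, and $\partial\bar P_2$ is a subcomplex of $\partial P_2$. Define $\bar P_1$ in the same way, and put $\bar h_i=h(\bar P_i)$. Note that
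\begin{equation}\label{eq:J}
2J\le e_2\qquad\text{and}\qquad 2J\le d_2-d_1,
\end{equation}
because $d+1-2d_1=e_2+1-d_1=d_2-d_1+1-c$.

The Cayley polytope $\cC$ is the convex hull of $P_1\times\{0\}$ and $P_2\times\{1\}$ in $\E^{d+1}$. Its proper faces are the faces of $P_1$, the faces of $P_2$, and the joins of compatible pairs. Put $h(\cC)=\sum_Ft^{\dim F+1}(1-t)^{d-\dim F}$, summed over all proper faces including the empty one. Then
\begin{equation}\label{eq:fk}
f_k(P_1\oplus P_2)=\sum_l\binom{d+1-l}{d-1-k}[t^l]h(\cC)-f_{k+1}(P_1)-f_{k+1}(P_2).
\end{equation}

The faces of $\cC$ that contain neither $P_1$ nor $P_2$ form a simplicial complex $\kK\subseteq\partial P_1*\partial P_2$. Let $h(\kK)$ be their contribution to $h(\cC)$. Stellar subdivisions at the faces $P_1$ and $P_2$ turn $\cC$ into a simplicial $(d+1)$-polytope $Q$. The two new vertices $y_1,y_2$ are not adjacent, and their links are $\partial P_1*\partial\bar P_2$ and $\partial\bar P_1*\partial P_2$. Therefore
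\begin{align}
h(\cC)&=h(\kK)+t^{d_1+1}\bar h_2+t^{d_2+1}\bar h_1,\label{eq:hC}\\
h(Q)&=h(\kK)+t\,h(P_1)\bar h_2+t\,h(P_2)\bar h_1=h(\cC)+t(b_1\bar h_2+b_2\bar h_1).\label{eq:hQ}
\end{align}

\begin{lemma}\label{lem:hC}
We have $g_a(\bar P_2)\le G_a$ for all $a$, and $h(\cC)\le H(\bar h_1,\bar h_2)$ coefficientwise. The second inequality is an equality if $P_1$ has a facet $\sigma_0$ such that all non-empty $F_1\in\partial P_1\setminus\{\sigma_0\}$ and $F_2\in\partial P_2$ with $|F_1|+|F_2|\le\frac{d+1}2$ are compatible.
\end{lemma}

\begin{proof}
Let $\Theta$ consist of $d+1$ general linear forms. The ideal generated by $y_i$ in $\R[\partial Q]/\Theta$ is, up to a shift by one degree, a quotient of the face ring of the star of $y_i$ modulo $\Theta$. The Hilbert series of the latter is the $h$-polynomial of the link. Since $\R[\kK]=\R[\partial Q]/(y_1,y_2)$, relation \eqref{eq:hQ} gives
\begin{equation}\label{eq:semi}
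h(\kK)\le\Hilb(\R[\kK]/\Theta).
\end{equation}
The right-hand side can only grow when $\Theta$ is specialized. So \eqref{eq:semi} holds for \emph{any} $d+1$ linear forms.

We take $\Theta=\Theta_1\cup\Theta_2$, where $\Theta_1$ consists of $d_1$ general forms in the variables of $P_1$, and $\Theta_2$ of $e_2+1$ general forms in those of $P_2$. The rings
\[
A=\R[\partial P_1]/\Theta_1,\qquad B=\R[\partial P_2]/\Theta_2,\qquad \bar B=\R[\partial\bar P_2]/\Theta_2
\]
have Hilbert series $h(P_1)$, $G$ and $\sum_ag_a(\bar P_2)t^a$, respectively. As $\bar B$ is a quotient of $B$, the first claim follows.

Let $F_2\in\partial P_2\setminus\partial\bar P_2$. We claim that some facet $\sigma$ of $P_1$ is not compatible with $F_2$. Otherwise, choose for each $\sigma$ a functional exposing both $\sigma$ and $F_2$. The facet normals of $P_1$ are positively dependent, so a positive combination of these functionals is constant on $P_1$. It still exposes $F_2$, and hence $F_2\in\partial\bar P_2$, a contradiction.

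The monomial of $\sigma$ spans $A_{d_1}$. Thus the product of $A_{d_1}$ and the monomial of $F_2$ vanishes under the surjection $A\otimes B\to\R[\kK]/\Theta$. It follows that $\R[\kK]/\Theta$ is a quotient of $(A_{<d_1}\otimes B)\oplus(A_{d_1}\otimes\bar B)$. With \eqref{eq:J} we get
\begin{equation}\label{eq:hK}
h(\kK)\le b_1G+t^{d_1}(1-t)\bar h_2\qquad\text{in degrees at most }\tfrac{d+1}2 .
\end{equation}
Insert this into \eqref{eq:hC} and \eqref{eq:hQ}, noting that $d_2+1>\frac{d+1}2$. The Dehn--Sommerville equations $h(Q)=\Sym(h(Q))$ now give $h(\cC)\le H(\bar h_1,\bar h_2)$, with equality if \eqref{eq:hK} is an equality.

The right-hand side of \eqref{eq:hK} equals $\sum_Ft^{|F|}(1-t)^{d+1-|F|}$, summed over the complex
\[
\kK'=\bigl((\partial P_1\setminus\{\sigma_0\})*\partial P_2\bigr)\cup(\partial P_1*\partial\bar P_2).
\]
Under the hypothesis of the lemma, $\kK$ contains all faces of $\kK'$ of size at most $\frac{d+1}2$. If it had further faces of such sizes, \eqref{eq:hK} would fail at the smallest of these sizes. Hence equality holds.
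\end{proof}

It remains to find the best shadows.

\begin{theorem}\label{thm:ub2}
Let $P_1,P_2$ be simplicial polytopes in $\E^d$ satisfying \eqref{eq:range}. Then \eqref{eq:main} holds for all $0\le k\le d-1$.
\end{theorem}

\begin{proof}
We may assume that the pair is generic. With $D(p)=p-\Sym(p)$ we have
\[
H(\bar h_1,\bar h_2)=\Sym(b_1G+t^{d_1}\bar h_2)-D(t\eta_1\bar h_2)-D(t\eta_2\bar h_1).
\]
Indeed, $tb_i=\iv1{d_i}+t\eta_i$, and $D$ annihilates $\iv1{d_1}\bar h_2$ and $\iv1{d_2}\bar h_1$. This expression is an affine function of the numbers $g_a(\bar P_i)\ge0$, $a\ge1$. We examine their coefficients.

The polynomials $\Lambda=\eta_2\iv a{e_1-a}$ and $\Lambda=\eta_1\iv a{e_2-a}$ are products of non-negative, symmetric, unimodal polynomials. So they are unimodal and symmetric about $d/2$. For such a $\Lambda$, the polynomial $D(t\Lambda)$ is the part of $(t-1)\Lambda$ in degrees above $\frac{d+1}2$, and it is non-negative. Hence the coefficient of $g_a(\bar P_1)$ is non-positive. So is that of $g_a(\bar P_2)$ for $a>J$.

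For $1\le a\le J$ we have $d_1+a\le\frac{d+1}2$. The part of
\[
(t-1)\eta_1\iv a{e_2-a}=(t^{e_2+1-a}-t^a)\eta_1
\]
in degrees above $\frac{d+1}2$ is then $t^{e_2+1-a}\eta_1$. So the coefficient of $g_a(\bar P_2)$ is
\[
\iv{d_1+a}{d+1-d_1-a}-t^{e_2+1-a}\eta_1 .
\]
By the symmetry of $\eta_1$, this polynomial contributes $\gamma_{a,k}$ to \eqref{eq:fk}. Lemma \ref{lem:hC} now gives
\begin{equation}\label{eq:fine}
f_k(P_1\oplus P_2)\le\Phi_k+\sum_{a=1}^J\gamma_{a,k}\,g_a(\bar P_2),
\end{equation}
and \eqref{eq:main} follows from $0\le g_a(\bar P_2)\le G_a$.
\end{proof}

\subsection{Any number of summands}

Call a family $P_1,\dots,P_r$ in $\E^d$, $d\ge2$, \emph{admissible} if each $P_i$ is a simplicial $d$-polytope or a simplex of positive dimension. Let the family be admissible and generic. Put $x=t/(1-t)$ and $\phi_S=\sum_{k=0}^{d-1}f_k(P_S)x^k$, and define
\[
E_S=(1-t)^{d-1}\phi_S,\qquad
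\mu_S=\sum_{R\subseteq S}(-1)^{|S\setminus R|}E_R,\qquad
M_S=(1-t)^{d-1}\prod_{i\in S}(\phi_{\{i\}}-1).
\]
The series $M_S$ depends only on the $f$-vectors of the summands. Since $E_{[r]}=\sum_S\mu_S$,
\begin{equation}\label{eq:fkr}
f_k(P_{[r]})=\sum_{S\subseteq[r]}\sum_{l=0}^k\binom{d-1-l}{k-l}[t^l]\mu_S .
\end{equation}
We shall bound the lower coefficients of $\mu_S$ by those of $M_S$, and recover the others by symmetry.

Let $V_i$ be the vertex set of $P_i$, and regard these sets as disjoint. For a face $F=\bigoplus_{i\in S}F_i$ of $P_S$ of dimension less than $d$, let $V(F)$ be the union of the vertex sets of the $F_i$. These sets and their subsets form a simplicial complex $\kK_S$. For $R\subseteq S$, its induced subcomplex on $V_R=\bigcup_{i\in R}V_i$ is $\kK_R$. Sorting its faces by the sets $V_i$ that they meet, we find
\[
h_S:=(1-t)^{d+|S|-1}\Hilb(\R[\kK_S])=\sum_{R\subseteq S}t^{|R|}(1-t)^{|S\setminus R|}E_R,
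\]
and hence
\begin{equation}\label{eq:mob}
\sum_{R\subseteq S}(-1)^{|S\setminus R|}h_R=t^{|S|}\mu_S .
\end{equation}

Call a finitely generated graded module $N$ over a polynomial ring in $n$ variables \emph{$d$-free} if $\Tor_1(N,\R)$ vanishes in degrees at most $d$. Equivalently, its minimal free cover is bijective in these degrees. In these degrees the higher $\Tor$ modules then vanish too, and the coefficients of $(1-t)^n\Hilb(N)$ count minimal generators. The kernel of a surjection between $d$-free modules is $d$-free.

Let $\ell_i$ be the sum of the variables in $V_i$. Let $\theta=(\theta_1,\dots,\theta_{d-1})$ be general linear forms in all the variables, and put $\Theta_S=\theta\cup\{\ell_i\mid i\in S\}$. Finally, let
\[
\kappa_S=\sum_{R\subseteq S,\ d_R<d}(-1)^{|S\setminus R|}\Bigl(t^{d_R+|S|}(t-1)^{d-1-d_R}-(1-t)^{d-1-d_R}\Bigr).
\]
If all summands are $d$-dimensional, only $R=\emptyset$ contributes.

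\begin{lemma}\label{lem:free}
If $d_S\ge d$, then $\R[\kK_S]$ is $d$-free over $\R[\Theta_S]$. Moreover, for every $S$,
\begin{equation}\label{eq:DS}
t^{d-1}\mu_S(1/t)=t^{|S|}\mu_S+\kappa_S .
\end{equation}
\end{lemma}

\begin{proof}
Let $d_S\ge d$. The normal fan of $P_S$ divides the unit sphere into cells, with one $p$-cell for each face $F$ of dimension $d-1-p$. Let $C^p$ be the direct sum of the polynomial rings $\R[V(F)]$ over these faces. Restriction maps, with the signs of the cellular coboundary, give a complex
\[
0\to\R[\kK_S]\to C^0\to\dots\to C^{d-1}\to0 .
\]

In the multidegree of a monomial with support $W\in\kK_S$, this is the augmented cochain complex of the part of the sphere inside the convex cone
\[
N(W)=\{\xi\mid W\cap V_i\subseteq P_i^\xi\text{ for all }i\in S\}.
\]
It is exact unless $N(W)$ is a linear subspace. In that case, let $R$ be the set of indices $i$ with $W\cap V_i\neq\emptyset$. Every $\xi\in N(W)$ is constant on $P_R$. By genericity, $P_R$ is a product of simplices and $d_R<d$. Also $W=V_R$, since a proper face of this product is exposed by a functional that is not constant on it. Conversely, for $d_R<d$ the cone $N(V_R)$ is a subspace of dimension $d-d_R$. So the cohomology $H^p$ at $C^p$ has Hilbert series
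\[
\sum_{R\subseteq S,\ d_R=d-1-p}x^{d_R+|R|}.
\]

In particular, $H^p$ vanishes in degrees below $d-1-p$. Hence $\Tor_{p+2}(H^p,\R)$ vanishes in degrees at most $d$. A set $V(F)$ occurring in $C^p$ meets every $V_i$, $i\in S$, and has $d+|S|-1-p$ elements. Thus $\R[V(F)]$ is the quotient of $\R[\Theta_S]$ by $p$ independent linear forms, and $\Tor_{p+1}(C^p,\R)=0$.

Let $Z^p$ and $B^p$ be the cocycles and coboundaries, so that $B^0=\R[\kK_S]$ and $B^d=0$. The sequences
\[
0\to Z^p\to C^p\to B^{p+1}\to0,\qquad 0\to B^p\to Z^p\to H^p\to0
\]
show, by downward induction on $p$, that $\Tor_{p+1}(B^p,\R)$ vanishes in degrees at most $d$. The case $p=0$ is the first claim.

The Euler characteristic of the complex, multiplied by $(1-t)^{d+|S|-1}$, gives
\[
t^{d-1}E_S(1/t)=h_S+\sum_{R\subseteq S,\ d_R<d}t^{d_R+|R|}(t-1)^{d-1-d_R}(1-t)^{|S\setminus R|}.
\]
If instead $d_S<d$, then $\phi_S=\prod_{i\in S}((1+x)^{d_i+1}-1)/x$. Expanding this product gives the same identity without the term $h_S$, which in this case equals $(1-t)^{d-1-d_S}$. Taking alternating sums over subsets and using \eqref{eq:mob}, we obtain \eqref{eq:DS}.
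\end{proof}

\begin{lemma}\label{lem:mu}
For $0\le l\le d-|S|$ we have $[t^l]\mu_S\le[t^l]M_S$.
\end{lemma}

\begin{proof}
The ring $A_i=\R[\kK_{\{i\}}]/(\ell_i)$ is Cohen--Macaulay of dimension $\min\{d_i,d-1\}$, with Hilbert series $1+t(\phi_{\{i\}}-1)$. Let $I_R$ be the kernel of the surjection
\[
A_R=\bigotimes_{i\in R}A_i\ \longrightarrow\ B_R=\R[\kK_R]/(\ell_i\mid i\in R).
\]
If $d_R<d$, then $I_R=0$. Otherwise $A_R$ is Cohen--Macaulay of dimension at least $d-1$, so $\theta$ is a regular sequence on it, and $B_R$ is $d$-free over $\R[\theta]$ by Lemma \ref{lem:free}. (Only degrees up to $d$ matter, so we may truncate $A_R$ to make it finitely generated.) In both cases $I_R$ is $d$-free over $\R[\theta]$, and $(1-t)^{d-1}\Hilb(B_R)$ agrees with $h_R$ up to degree $d$.

These modules are also graded by the degree in each $V_i$. For $R'\subseteq R$, let $I_{R,R'}$ be the submodule of $I_R$ of positive degree in every $V_i$ with $i\in R'$. For $i\in R\setminus R'$ there is an exact sequence
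\[
0\to I_{R,R'\cup\{i\}}\to I_{R,R'}\to I_{R\setminus\{i\},R'}\to0 .
\]
By induction on $|R'|$, all the $I_{R,R'}$ are $d$-free. Thus
\[
(1-t)^{d-1}\Hilb(I_{S,S})=(1-t)^{d-1}\sum_{R\subseteq S}(-1)^{|S\setminus R|}\Hilb(I_R)
\]
is non-negative up to degree $d$. By \eqref{eq:mob}, it equals $t^{|S|}(M_S-\mu_S)$ in these degrees.
\end{proof}

\begin{theorem}\label{thm:ubr}
For every admissible family and all $0\le k\le d-1$,
\[
f_k(P_1\oplus\dots\oplus P_r)\le\sum_{S\subseteq[r]}\sum_{l=0}^k\binom{d-1-l}{k-l}w_{S,l},
\]
where
\[
w_{S,l}=\begin{cases}[t^l]M_S,&2l+|S|\le d-1,\\[2pt]
[t^{d-1-l}]\bigl(t^{|S|}M_S+\kappa_S\bigr),&\text{otherwise.}\end{cases}
\]
Equality holds for all $k$ if the family is generic and, for every $S$, all tuples of non-empty faces $(F_i)_{i\in S}$ with $\sum_{i\in S}(2\dim F_i+1)\le d-1$ are compatible.
\end{theorem}

\begin{proof}
We may assume that the family is generic. If $2l+|S|\le d-1$, then $[t^l]\mu_S\le w_{S,l}$ by Lemma \ref{lem:mu}. Otherwise, \eqref{eq:DS} gives $[t^l]\mu_S=[t^{l'}]\mu_S+[t^{d-1-l}]\kappa_S$, where $l'=d-1-|S|-l$ satisfies $2l'+|S|\le d-1$. So $[t^l]\mu_S\le w_{S,l}$ again. Now apply \eqref{eq:fkr}.

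Under the last hypothesis, $\phi_R$ agrees with $\prod_{i\in R}\phi_{\{i\}}$ up to degree $(d-1-|R|)/2$ for every $R$. Hence $\mu_S$ agrees with $M_S$ up to degree $(d-1-|S|)/2$, and all the inequalities used are equalities.
\end{proof}

\section{Lower bounds}\label{sec:lb}

\subsection{Two summands}

Call a set of vectors \emph{spanning} if its positive hull is all of $\R^c$. The following lemma provides the Gale diagram of our two simplices. It is proved in the Appendix.

\begin{lemma}\label{lem:gale}
Let $0\le j\le J$, and put $j_1=0$, $j_2=j$. There is a configuration $X=X_1\sqcup X_2$ of vectors in $\R^c$, with $X_i$ labelled $0,\dots,d_i$, in which any $c$ vectors are linearly independent and the following hold.
\begin{enumerate}
\item[(a)] Let $T_i\subseteq X_i$ be non-empty, with $T_1\ne\{0\}$, and put $a_i=\fl{\min T_i}$. If $T_1\cup T_2$ is not spanning, then
\[
|T_1|+|T_2|+a_1+a_2\le\tfrac12(d_1+d_2+2+c).
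\]
\item[(b)] Let $\Gamma_{i,a}$ consist of the complements, within $\{2a,\dots,d_i\}\subseteq X_i$, of the spanning subsets of that set. For $a>j_i$ there are none. For $a\le j_i$, the family $\Gamma_{i,a}$ is the boundary complex of a simplicial $(e_i-2a)$-polytope with $g_l=\binom{c+l-1}l$ for $l\le j_i-a$, and $g_l=0$ for larger $l$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:lb2}
Assume \eqref{eq:range}, and prescribe the $f$-vectors of a simplicial $d_1$-polytope and a simplicial $d_2$-polytope. For each $0\le j\le J$ there are simplicial polytopes $P_1,P_2$ in $\E^d$ with these $f$-vectors such that
\[
f_k(P_1\oplus P_2)=\Phi_k+\sum_{a=1}^jG_a\gamma_{a,k},\qquad 0\le k\le d-1 .
\]
In particular, \eqref{eq:main} is tight for every $k$.
\end{theorem}

\begin{proof}
Take $X$ from Lemma \ref{lem:gale}. By (b), each $X_i$ is spanning, so we can rescale its vectors by positive factors to have sum zero. Let $\mathcal W$ be the space of linear dependences $\lambda\in\R^X$ of $X$, modulo the indicator vectors of $X_1$ and $X_2$. It has dimension $d$, and we identify $\E^d$ with $\mathcal W^*$. Let vertex $m$ of $\Sigma_i$ be the point $\lambda\mapsto\lambda_{i,m}-\lambda_{i,0}$.

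The coefficients of a dependence can be prescribed freely outside any spanning set. In particular, $\Sigma_i$ is a $d_i$-simplex. Each element of $\mathcal W$ has a unique representative with minimum zero on both $X_1$ and $X_2$. If its support is $T_1\cup T_2$, it exposes $\Sigma_1[T_1]$ and $\Sigma_2[T_2]$. By general position, these two faces are therefore compatible exactly when $T_1\cup T_2$ is spanning. They are then independent, as the remaining coefficients are free. So the pair is generic.

Apply Lemmas \ref{lem:BL} and \ref{lem:transfer} to obtain $P_1,P_2$, and let $\sigma_0$ be the tower of $P_1$. Suppose that non-empty faces $F_1\in\partial P_1\setminus\{\sigma_0\}$ and $F_2\in\partial P_2$ are not compatible. Lemmas \ref{lem:types} and \ref{lem:gale}(a) give
\[
|F_1|+|F_2|\ge d_1+d_2+2-\tfrac12(d_1+d_2+2+c)=\tfrac{d+2}2 .
\]
By Lemma \ref{lem:hC}, we have $h(\cC)=H(\bar h_1,\bar h_2)$.

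A face $F\in\partial P_i$ lies in $\partial\bar P_i$ exactly when $T(F)$ is spanning. Summing Lemma \ref{lem:types} over the spanning types, with $y=(1-t)/t$, yields
\begin{align*}
\bar h_i&=\sum_ag_a(P_i)\,t^a\sum_{\substack{T\subseteq\{2a,\dots,d_i\}\\ T\text{ spanning}}}t^{d_i+1-2a-|T|}(1-t)^{|T|-1-c}\\
&=\sum_{a\le j_i}g_a(P_i)\,t^a\,h(\Gamma_{i,a})
=\sum_{a+l\le j_i}g_a(P_i)\binom{c+l-1}l\iv{a+l}{e_i-a-l}.
\end{align*}
Thus $\bar h_1=\iv0{e_1}$ and $\bar h_2=\sum_{a\le j}G_a\iv a{e_2-a}$. The computation in the proof of Theorem \ref{thm:ub2} gives the stated face numbers.

As $a$ grows, the first sum in $\gamma_{a,k}$ does not increase and the second does not decrease. So the indices with $\gamma_{a,k}>0$ form an initial segment $1,\dots,j$, possibly empty. This value of $j$ attains \eqref{eq:main}.
\end{proof}

\begin{corollary}\label{cor:vert}
Assume \eqref{eq:range}. Among all polytopes $P_i$ in $\E^d$ of dimension $d_i$ with $n_i$ vertices, the maximum of $f_k(P_1\oplus P_2)$ is the right-hand side of \eqref{eq:main}, evaluated for $C_{d_1}(n_1)$ and $C_{d_2}(n_2)$. It is attained by projective images of these cyclic polytopes. If $d\le2d_1$, one pair attains it for all $k$.
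\end{corollary}

\begin{proof}
We may assume that the summands are simplicial. By Corollary \ref{cor:mono}, each value in Theorem \ref{thm:lb2} is non-decreasing in the $g$-vectors. These are largest for cyclic polytopes, which have towers. If $d\le2d_1$, then $J=0$.
\end{proof}

The last assertion can fail for $d>2d_1$. Take a polygon with $n_1\ge5$ vertices and a $5$-polytope with $n_2$ vertices in $\E^5$. Then $J=1$, $G_1=n_2-4$, $\gamma_{1,1}=1$ and $\gamma_{1,4}=4-n_1<0$. A pair maximizing both $f_1$ and $f_4$ could be perturbed to a generic simplicial one. By \eqref{eq:fine}, it would need both $g_1(\bar P_2)=n_2-4>0$ and $g_1(\bar P_2)=0$. So \emph{no pair maximizes both the number of edges and the number of facets}.

\subsection{Any number of summands}

\begin{lemma}\label{lem:simplices}
For all $r\ge1$ and $d\ge2$ there is a generic family of labelled $d$-simplices $\Sigma_1,\dots,\Sigma_r$ in $\E^d$ with the following property. Let $q_i\ge1$, $i\in S$, be integers with $\sum_{i\in S}(2q_i-1)\le d-1$. Then non-empty faces $F_i$ of $\Sigma_i$, $i\in S$, are compatible whenever the labels of each $F_i$ can be covered by $q_i$ pairs of the form $\{2l,2l+1\}$.
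\end{lemma}

\begin{proof}
Put $s_{i,1}=-i$, and $s_{i,l}=id+l$ for $2\le l\le d$. Define
\[
x_{i,l}=(1,s_{i,l},\dots,s_{i,l}^{d-1}),\qquad z_i(\tau)=\sum_{l=1}^d\tau^lx_{i,l}.
\]
Vertex $m$ of $\Sigma_i$ is $z_i(\epsilon m)$, where $\epsilon>0$ is small.

Given $S$ and the $q_i$, let $\xi$ be the coefficient vector of the polynomial $\prod_{i\in S}\prod_{l<2q_i}(s-s_{i,l})$, whose degree is at most $d-1$. Then $\xi(x_{i,l})=0$ for $i\in S$ and $l<2q_i$. Also $\xi(x_{i,2q_i})>0$, since an even number of roots exceed $s_{i,2q_i}$.

Let $W_i$ be a union of exactly $q_i$ pairs $\{2l,2l+1\}$ of integers that covers $F_i$. A functional is constant on $z_i(\epsilon W_i)$ if it annihilates the successive divided differences of $z_i$, of orders $1,\dots,2q_i-1$, at these nodes. As $\epsilon\to0$, these vectors tend to the $x_{i,l}$ with $i\in S$, $l<2q_i$, which are linearly independent. So there are functionals $\xi_\epsilon\to\xi$ that are constant on each set $z_i(\epsilon W_i)$.

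For $m\notin W_i$, Newton's interpolation formula shows that $\xi_\epsilon(z_i(\epsilon m))$ exceeds this constant by
\[
\epsilon^{2q_i}\bigl(\xi(x_{i,2q_i})+o(1)\bigr)\prod_{w\in W_i}(m-w)>0 .
\]
Hence the faces with labels in $W_i$ are compatible and independent, and so are the $F_i$. Fix one $\epsilon$ for the finitely many cases, and perturb the simplices to make the family generic.
\end{proof}

\begin{theorem}\label{thm:lbr}
For every admissible family there is an admissible family, with the same dimensions and $f$-vectors, that attains the bound of Theorem \ref{thm:ubr} for all $0\le k\le d-1$.
\end{theorem}

\begin{proof}
First replace each lower-dimensional simplex by a $d$-simplex. Apply Lemmas \ref{lem:BL} and \ref{lem:transfer} with the simplices of Lemma \ref{lem:simplices}.

Let $F\in\partial P_i$ have type $T$, and put $a=\fl{\min T}$. The labels of $\Sigma_i[T]$ are $0,\dots,2a-1$ together with $d+1-|T|-2a$ others. By Lemma \ref{lem:types}, there are at most $|F|-a$ of the latter. So $|F|$ pairs cover all the labels. Taking $q_i=|F_i|$, we see that the equality condition of Theorem \ref{thm:ubr} holds.

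Now replace each auxiliary $d$-simplex by one of its faces of the original dimension, and perturb the family to make it generic. The tuples in the equality condition remain compatible.
\end{proof}

Any polytope in $\E^d$ with $n_i\ge2$ vertices can be perturbed to a simplicial $d$-polytope if $n_i>d$, and to a simplex otherwise. By Corollary \ref{cor:mono}, the maximum for given numbers of vertices is obtained by inserting cyclic polytopes and simplices into Theorem \ref{thm:ubr}. (The corollary also covers the last step of the proof above, since a simplex summand can be taken to be a face of $\Sigma_i$ from the outset.) This gives a closed form for the bound of \cite{AS}.

\section{Sums of polygons, and bounds in terms of facets}\label{sec:more}

Polygons are the simplest summands that are not admissible. The next result shows what happens when there are many of them.

\begin{theorem}\label{thm:polygons}
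Let $r\ge2$. The maximum number of facets of a $(2r-1)$-dimensional sum of $r$ polygons with $n_1,\dots,n_r$ vertices is
\[
2r+\frac12\sum_{i<j}n_in_j+\frac14\sum_i(n_i-2)^2-\frac14\min_{\varepsilon\in\{\pm1\}^r}\Bigl(\sum_i\varepsilon_i(n_i-2)\Bigr)^2 .
\]
Computing this maximum is NP-hard when $r$ is part of the input and the $n_i$ are given in binary.
\end{theorem}

\begin{proof}
The sum is the projection of $P_1\times\dots\times P_r\subset\E^{2r}$ along a vector. By semicontinuity, we may assume that this vector is parallel to no facet. The facets of the sum then correspond to the ridges between an upper and a lower facet of the product.

Suppose that $a_i$ edges of $P_i$ give upper facets. Every choice of $1\le a_i\le n_i-1$ occurs, and the number of such ridges is $2r+\sum_{i\ne j}a_i(n_j-a_j)$. This is affine in each $a_i$, so it is maximized at a point with $2a_i=n_i\pm(n_i-2)$. Substitution gives the formula. The minimum in it is zero exactly when the numbers $n_i-2$ split into two parts of equal sum, which is the \textsc{Partition} problem.
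\end{proof}

For bounds in terms of facets we use a theorem of Amenta and Ziegler \cite{AZ}: for fixed $\delta\ge2$ there are $\delta$-polytopes with at most $m$ facets that project onto polygons with $\Omega(m^{\fl\delta})$ vertices.

\begin{theorem}\label{thm:facets}
Fix $d\ge2$, $r\ge2$ and $0\le k\le d-1$, and put $\rho=\min\{r,d-1\}$. The maximum of $f_k(P_{[r]})$ over $d$-polytopes $P_i$ with at most $m_i\ge d+1$ facets is
\[
\Theta\Bigl(\sum_{S\subseteq[r],\ |S|=\rho}\ \prod_{i\in S}m_i^{\fl d}\Bigr).
\]
\end{theorem}

\begin{proof}
For the upper bound, perturb the summands so that they are simple and the family is generic. A facet of the sum then has at most $d-1$ summands of positive dimension. So it is a translate of the facet with the same normal of some $P_S$, $|S|=\rho$. A face of this facet is determined by a nested pair of faces in each $P_i$, $i\in S$. By the Upper Bound Theorem, $P_i$ has $O(m_i^{\fl d})$ such pairs.

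For the lower bound, consider polytopes in $\E^a\times\E$ and $\E^b\times\E$, with the last coordinate vertical. The lower faces of their sum in $\E^a\times\E^b\times\E$ are all the sums of a lower face of each, and dimensions add.

Fix $S$ with $|S|=\rho$, and write $d-1=\sum_{i\in S}k_i$ with $1\le k_i\le\fl d$. Let $P_i$ be a product of $k_i$ Amenta--Ziegler polytopes with at most $m_i/k_i$ facets each. Choose their dimensions to be at least $2$, to have sum $d$, and to include at most one odd number. Orient each projected polygon so that at least half of its edges are lower edges. By the previous paragraph, $P_i$ has a linear image in $\E^{k_i}\times\E$ with $\Omega(m_i^{\fl d})$ lower faces of each dimension $0,\dots,k_i$. If $m_i$ is too small for this construction, it is bounded, and a simplex will do.

The sum of these images in $\E^{d-1}\times\E$ has $\Omega(\prod_{i\in S}m_i^{\fl d})$ faces of dimension $k$. Replace the linear maps by nearby invertible ones, and take the remaining summands to be tiny simplices. By semicontinuity, $f_k$ does not decrease.
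\end{proof}

\section{Summary and open problems}\label{sec:concl}

We have determined the maximum of every face number of a sum of two polytopes of arbitrary dimensions, given their numbers of vertices or, for simplicial summands, their $f$-vectors. We have also determined it for any number of simplicial $d$-polytopes and simplices with given $f$-vectors.

Two problems remain. The first is the exact maximum for a fixed number $r\ge3$ of summands of arbitrary dimensions. Theorem \ref{thm:polygons} shows that it is not given by a single polynomial in the numbers of vertices. Is it always the largest of finitely many polynomials arising from Lemma \ref{lem:transfer}? The second is the exact maximum in terms of the numbers of facets for $d\ge4$, of which Theorem \ref{thm:facets} gives only the order of magnitude.

\appendix

\section{Proof of Lemma \ref{lem:gale}}

\paragraph{The configuration.}
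Give the elements of $X_i$ the \emph{positions} $0,\dots,d_i$. For $0\le l\le j_i$, the elements in positions $c-1+2l$ and $c+2l$ are \emph{twins}; they receive the labels $2l$ and $2l+1$, respectively. These positions exist by \eqref{eq:J}. The other elements are \emph{singles}. They receive the remaining labels in increasing order of position. By \eqref{eq:J} again, $X_2$ has at least as many singles as $X_1$.

Twins with an even label are \emph{exceptional}. Define the sign $\alpha$ to be $+1$ on $X_1$ and $-1$ on $X_2$, except that it is reversed on exceptional elements.

We use two orders on $X$. The \emph{line order} lists $X_2$ by decreasing position and then $X_1$ by increasing position. Let $\tau(x)$ be the place of $x$ in this list.

To define the \emph{height order}, remove elements two at a time until $X_1$ is exhausted. If, in one of the $X_i$, the remaining element of largest position is a twin, remove that pair of twins. Otherwise remove the element of largest position from each $X_i$. Each removed couple has opposite signs. What is left of $X_2$ is the \emph{tail}. Order $X$ so that couples removed earlier are higher, the tail is lowest, and height increases with position within each $X_i$. Let $\operatorname{ht}(x)$ be the rank of $x$, counted from below.

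For large $K$, assign to $x$ the vector
\[
\bigl(\beta(x),\ \alpha(x)K^{\operatorname{ht}(x)}\bigr)\in\R^{c-1}\times\R,\qquad
\beta(x)=(-1)^{\tau(x)}\bigl(1,\tau(x),\dots,\tau(x)^{c-2}\bigr).
\]
The determinant of any $c$ of these vectors is a polynomial in $K$ whose leading coefficient is a Vandermonde determinant, up to sign. So it is non-zero.

\paragraph{Spanning sets.}
List a set $T\subseteq X$ in line order. A \emph{run} of $T$ is a maximal block of consecutive entries whose values of $\tau$ have the same parity. Adding elements to $T$ does not decrease the number of runs. If $T$ has $s$ runs and lies in a set $Y$ whose parities alternate, then
\begin{equation}\label{eq:runs}
2|T|-s\le|Y|,
\end{equation}
because neighbors within a run are separated by an element of $Y\setminus T$.

The linear dependence among $c$ vectors $(1,\tau,\dots,\tau^{c-2})$ has alternating signs. Hence $\beta(T)$ has a non-trivial non-negative dependence exactly when $T$ has at least $c$ runs. In that case $\beta(T)$ positively spans $\R^{c-1}$.

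Let $x\in T$, and suppose that the elements of $T$ of height at most $\operatorname{ht}(x)$ have at least $c$ runs. Choose $c$ of them with alternating parities, including $x$. They have a positive combination that is vertical, and its last coordinate is dominated by the term of $x$. So
\begin{equation}\label{eq:vert}
\text{the positive hull of $T$ contains }(0,\alpha(x)).
\end{equation}
If both signs arise in this way, then $T$ is spanning. Consequently, if $T$ is not spanning, the height order can be cut into a lower part $X^-$ and an upper part $X^+$ such that
\begin{equation}\label{eq:cut}
T\cap X^-\text{ has at most $c-1$ runs, and $\alpha$ has a constant value $\varepsilon$ on }T\cap X^+ .
\end{equation}

\paragraph{Proof of (a).}
Let $Y_i\supseteq T_i$ consist of the elements of $X_i$ with label at least $2a_i$. Put $T=T_1\cup T_2$, $Y=Y_1\cup Y_2$ and $Y^\pm=Y\cap X^\pm$, with a cut as in \eqref{eq:cut}. The set $Y_i$ arises from $X_i$ by deleting pairs of twins and, once no twins are left, pairs of lowest singles. Each pair is adjacent in line order when it is deleted, so parities alternate along $Y$. Since $Y^-$ is an interval of $Y$ in line order, \eqref{eq:runs} gives
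\[
2|T\cap Y^-|\le|Y^-|+c-1 .
\]

We claim that $\varepsilon\sum_{x\in Y^+}\alpha(x)\le1$. Delete first only the twins that are not in $Y$. The sum of $\alpha$ over what remains of $X^+$ is at most $1$, and it is at least $-1$ unless $X^+$ meets the tail. Suppose that the claim fails.
\begin{itemize}
\item If $\varepsilon=+1$, then $X^+$ contains a deleted single of $X_2$. So $Y_2$ lies in $X^+$ and consists of singles, all of sign $-1$. This forces $T_2=\emptyset$.
\item If $\varepsilon=-1$, then $X^+$ meets the tail or contains a deleted single of $X_1$. In both cases $Y_1\subseteq X^+$. The only element of $X_1$ of sign $-1$ has label $0$, so $T_1\subseteq\{0\}$.
\end{itemize}
Both conclusions are excluded by the hypotheses, which proves the claim. It gives $2|T\cap Y^+|\le|Y^+|+1$. Adding the two estimates, we get
\[
2|T|\le|Y|+c=d_1+d_2+2-2a_1-2a_2+c .
\]

\paragraph{Proof of (b).}
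Let $Y=\{2a,\dots,d_i\}\subseteq X_i$. If $a>j_i$, then $\alpha$ is constant on $Y$, and no subset is spanning. Otherwise put $q=j_i-a$ and $e=e_i-2a\ge2q$. Renumber the positions in $Y$ as $0,\dots,e+c$. Parities alternate, heights increase, and the $q+1$ pairs of twins occupy the positions $c-1,\dots,c+2q$.

Let $T\subseteq Y$ be non-spanning, take a cut as in \eqref{eq:cut}, and put $L=|Y\cap X^-|$. By \eqref{eq:runs}, $T$ misses at least $\max\{0,\lceil(L-c+1)/2\rceil\}$ elements of $Y\cap X^-$. This is at least the number of pairs of twins that meet $Y\cap X^-$. In addition, $T$ misses a member of each pair of twins inside $Y\cap X^+$. So $T$ misses at least $q+1$ elements of $Y$. In particular, $Y$ is spanning.

We now use Gale duality \cite[Chapters 4 and 5]{DRS}. After positive rescaling, $Y$ is the Gale transform of $e+c+1$ points in general position in $\E^e$, and $\Gamma_{i,a}$ is the boundary complex of their convex hull. Moreover, if a vector $\omega$ is not in the span of any $c-1$ elements of $Y$, the complements of the sets whose positive hull contains $\omega$ form a triangulation $B$ of this convex hull.

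We have just shown that any $q$ of the points form a face. Hence $g_l=\binom{c+l-1}l$ for $l\le q$.

For the remaining entries, let $\omega$ be the vertical unit vector with the sign of the exceptional elements of $Y$. An interior face of $B$ is the complement of a non-spanning set $T$ whose positive hull contains $\omega$. Such a set has at least $c$ runs. Count them by increasing position. All elements from the $c$-th run on are exceptional, since otherwise \eqref{eq:vert} would put $-\omega$ in the positive hull as well, and $T$ would be spanning.

Exceptional elements all have the same parity. So $T$ has exactly $c$ runs and lies in the positions $0,\dots,c-1+2q$. By \eqref{eq:runs}, $|T|\le c+q$. Every interior face of $B$ therefore has at least $e+1-q$ vertices, and so $h(B)$ has degree at most $q$. By \eqref{eq:ball}, $g_l=0$ for $q<l\le e/2$. \qed

\end{document}
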